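\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{\bf Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}

\def\A{\mathbb{A}}
\def\G{\mathbb{G}_m}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\I{\mathcal{I}}
\def\tM{\widetilde{M}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title{Moment graphs and the homotopy type of projective GKM varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a torus act effectively on a smooth complex projective variety, with
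finitely many fixed points and invariant curves. We determine for which
dimensions of the variety and of the torus the moment graph determines the
homotopy type. In complexity at most one, varieties with the same moment graph
are equivariantly deformation equivalent. In every other case, there are
varieties with the same moment graph which are not homotopy equivalent. The
smallest examples are two $\P^1$-bundles over $\P^3$. They come from multiple
lines whose equations differ only in the choice of an eighth root of unity.
\end{abstract}

\maketitle

\section{Introduction and motivation}

Let $T$ be a complex torus acting effectively on a smooth projective variety
$X$. One calls $X$ a {\em GKM variety} if it has finitely many fixed points and
finitely many invariant curves. Toric manifolds and flag varieties are the
basic examples. The fixed points and invariant curves form a graph, whose
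edges are labelled by characters of $T$. This {\em moment graph} determines the
rational equivariant cohomology and Chow rings of $X$ (\cite{gkm},
\cite{bri}), together with the Chern classes. For a toric manifold it
determines $X$ itself. One is led to ask whether it always determines the
topology of $X$.

Goertsches, Konstantis and Zoller studied this question for actions of compact
tori on manifolds. In real dimension six, under assumptions on the stabilizers,
they recover the diffeomorphism type from the graph \cite{gkz:six}. In real
dimension eight they found GKM manifolds, including Hamiltonian ones, with the
same graph and different homotopy types \cite{gkz}. These are $S^2$-bundles
obtained by topological clutching, a construction which does not supply an
invariant complex structure. To our knowledge, the question has remained open
for algebraic actions on projective varieties.

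\smallskip

In this paper we settle the algebraic case. The answer is governed by the
{\em complexity} $\dim X-\dim T$. Fix integers $2\leq r\leq n$. We prove that
{\em the moment graph determines the homotopy type of $n$-dimensional GKM
varieties under an $r$-dimensional torus if and only if}
$$n-r\leq 1.$$
In that range it even determines the equivariant deformation class
(Theorems \ref{rigid.thm} and \ref{main.thm}). The value $r=1$ is omitted
because it only allows $X=\P^1$. We also obtain a projective fourfold with a
$\G$-action which has the same weights and the same integral equivariant Chow
ring as a linear action on $\P^3\times\P^1$ with isolated fixed points, but a
different homotopy type (Corollary \ref{circle.cor}).

The homotopy types involved are known. Atiyah and Rees \cite{ar} showed that
there are two topological bundles of rank two on $\P^3$ with zero Chern
classes, both algebraizable. Kuroki and Suh \cite{ks} showed that their
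projectivizations are not homotopy equivalent. The same element of
$\pi_5(S^3)$ underlies the examples of \cite{gkz}. Our contribution is to
realize both bundles algebraically and equivariantly, for a torus of dimension
two, with the same weights at all fixed points.

For the positive result we use the description of section rings in complexity
one (\cite{ah}, \cite{is}) and deformations of the kind constructed by Ilten
and Vollmert \cite{iv}. The data that we extract from the graph are an
algebraic form of the skeleton of Karshon and Tolman \cite{kt}. For tall
actions, that is, when no reduced space is a point, a closely related
uniqueness theorem for K\"ahler manifolds is due to Charton, Kessler and Tolman
\cite{ckt}. We do not assume tallness.

\smallskip

The paper is organized as follows. Section 2 collects what we need on moment
graphs and on bundles of rank two. In Section 3 we construct multiple
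structures $Z_\zeta$ on a line of $\P^3$, and compute the Atiyah--Rees
invariant of the associated bundles (Proposition \ref{alpha.prop}). Section 4
shows that their projectivizations are GKM varieties whose moment graph does
not depend on $\zeta$ (Theorem \ref{graph.thm}). Section 5, which is
independent of the previous two, treats complexity one. In Section 6 we
compare homotopy types and deduce the main theorem.

\section{Preliminaries}

\subsection*{Conventions and notation}
We work over $\C$, and varieties are irreducible. We denote by $T$ a torus and
by $M$ its character group. The action of $T$ on the ambient variety $X$ is
always effective. The {\em weights at a fixed point} are those of the cotangent
space. If $L$ is a linearized line bundle and $p\in X^T$, then $\mu_p\in M$ is
the weight of the fibre $L_p$. For a closed subgroup $H\subset T$, we write
$\widehat H$ for its character group and $H^\circ$ for its identity component.

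Let $X$ be smooth and projective. The following standard facts are used
freely. The fixed locus $X^H$ is smooth, with tangent spaces $(T_zX)^H$, and
each of its components contains a $T$-fixed point. In particular, $H$ acts
faithfully on $T_zX$ for every $z\in X^H$. Suppose that $X^T$ is finite, and
choose a generic one-parameter subgroup. Then exactly one fixed point has only
positive weights, and it has an open neighborhood which is equivariantly
isomorphic to a $T$-module \cite{bb}. We call this neighborhood the
{\em open cell}.

\subsection{Moment graphs}
A smooth projective $T$-variety $X$ is GKM if and only if $X^T$ is finite and
the weights at each fixed point are pairwise linearly independent. In that
case, each weight $\chi$ at $p$ belongs to a unique invariant curve through
$p$. This curve is a component of the fixed locus of $(\ker\chi)^\circ$, and it
is isomorphic to $\P^1$.

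\begin{dfn}
The {\em moment graph} $\Gamma(X)$ has the fixed points as vertices and the
invariant curves as edges. Each edge is labelled, at each of its two ends, by
the weight of the curve at that point. Isomorphisms of moment graphs are
required to preserve the labels exactly, including signs.
\end{dfn}

An {\em isotropy subvariety} of $X$ is a component $Z$ of $X^H$, for some closed
subgroup $H\subset T$. We denote by $H_Z$ the kernel of the action on $Z$, so
that $Z$ is also a component of $X^{H_Z}$.

\begin{lem}\label{isotropy.lem}
Let $X$ be a GKM variety. Then $\Gamma(X)$ determines the set of isotropy
subvarieties $Z$, ordered by inclusion, together with the sets $Z^T$ and the
groups $H_Z$.
\end{lem}

\begin{proof}
Let $\Gamma^H$ be the subgraph obtained by keeping all vertices, and the edges
whose labels are trivial on $H$. These edges are the invariant curves contained
in $X^H$. Let $Z$ be a component of $X^H$, and choose a generic one-parameter
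subgroup $\lambda$. From any fixed point of $Z$ outside its open cell, we can
follow an edge of $\Gamma^H$ with negative label. For an ample linearized line
bundle, $\langle\lambda,\mu_p\rangle$ is strictly monotone along such a path.
So the path ends in the open cell of $Z$. Thus the components of $X^H$
correspond to the connected components of $\Gamma^H$.

The group $H_Z$ is the common kernel of the labels of this subgraph at any of
its vertices. Finally, $Z\subset Z'$ if and only if $Z^T\subset Z'^T$ and
$H_{Z'}\subset H_Z$.
\end{proof}

\begin{lem}\label{ample.lem}
Let $X$ and $X'$ be GKM varieties, and fix an isomorphism
$\Gamma(X)\simeq\Gamma(X')$. Then there are ample linearized line bundles $L$ on
$X$ and $L'$ on $X'$ with equal weights at corresponding fixed points.
\end{lem}

\begin{proof}
By \cite[Theorem 3.4]{bri}, the space $\mathrm{Pic}^T(X)\otimes\Q$ consists of
the families $(\mu_p)$ in $M_\Q$ such that $\mu_p-\mu_q\in\Q\chi$ for each edge
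$pq$ with label $\chi$. The same holds for $X'$. So a suitable power $L$ of any
ample linearized line bundle has the same weights as some $L'$. The degree on
an invariant curve is determined by the weights at its ends. Hence $L'$ has
positive degree on all invariant curves. These finitely many curves generate
the cone of curves of $X'$, because every effective cycle is rationally
equivalent to an effective invariant one \cite{hi}. By Kleiman's criterion,
$L'$ is ample.
\end{proof}

\subsection{Bundles of rank two on $\P^3$}
We need two classical results. The first is the Serre correspondence.

\begin{thm}[{\cite[Theorem 1.1 and its proof]{ha}}]\label{serre.thm}
Let $Z\subset\P^3$ be a locally complete intersection subscheme of pure
dimension one, with ideal sheaf $\I$, and let $d\in\Z$. There is a natural
isomorphism
$$\mathrm{Ext}^1(\I,\O(d))\simeq
\mathrm{Hom}\bigl(\Lambda^2(\I/\I^2),\O_Z(d)\bigr).$$
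If an extension $0\to\O(d)\to\E\to\I\to0$ corresponds to an isomorphism
$\Lambda^2(\I/\I^2)\simeq\O_Z(d)$, then $\E$ is locally free of rank two, with
$c_1(\E)=d$ and $c_2(\E)=\deg Z$. \hfill$\square$
\end{thm}

\begin{thm}[\cite{ar}]\label{ar.thm}
Let $E$ be an algebraic bundle of rank two on $\P^3$ with $c_1(E)=0$. Then
$$\alpha(E):=h^0(E(-2))+h^1(E(-2))\pmod 2$$
depends only on the underlying topological complex vector bundle.
\hfill$\square$
\end{thm}

\section{Multiple lines and equivariant bundles}

In this section and the next, $T=\G^2$ and $M=\Z^2$. Let $T$ act on $\P^3$ so
that the homogeneous coordinates $a,b,x,y$ have weights
$$w_a=(0,0),\qquad w_b=(1,0),\qquad w_x=(0,1),\qquad w_y=(3,1).$$
The action is effective, and no three of these weights are collinear. So the
fixed points are the coordinate points $p_a,p_b,p_x,p_y$, and the invariant
curves are the six coordinate lines. The monomials
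$$U=xb^3\qquad\text{and}\qquad V=ya^3$$
both have weight $(3,1)$.

\subsection{The construction}
Let $\zeta\neq1$ be an eighth root of unity, and set
$$P=(V-U)(V-\zeta U).$$
This form has degree $8$ and weight $(6,2)$, and it divides $V^8-U^8$. Hence
the ideals $(P,x^8)$ and $(P,y^8)$ agree on the open set $\{ab\neq0\}$.

\begin{dfn}
We denote by $Z_\zeta$ the subscheme defined by $(P,x^8)$ on $\{a\neq0\}$, and
by $(P,y^8)$ on $\{b\neq0\}$.
\end{dfn}

The support of $Z_\zeta$ is the line $\{x=y=0\}$, which is covered by these two
charts. So $Z_\zeta$ is a closed $T$-stable subscheme of $\P^3$, and it is
locally a complete intersection. Let $\I$ be its ideal sheaf.

The projection $(a:b)$ defines a finite morphism $\varphi:Z_\zeta\to\P^1$, with
$\varphi^*\O(1)=\O_{Z_\zeta}(1)$. On the chart $a=1$, the polynomial $P$ is
monic of degree two in $y$. So $\varphi_*\O_{Z_\zeta}$ is free there, and the
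other chart is similar. Explicitly, we have the bases
\begin{equation}\label{basis.eq}
x^ky^\epsilon\ \text{ on }\{a\neq0\},\qquad
y^kx^\epsilon\ \text{ on }\{b\neq0\}\qquad(0\leq k\leq7,\ 0\leq\epsilon\leq1).
\end{equation}
In particular, $\deg Z_\zeta=16$.

\begin{prop}\label{bundle.prop}
There is a $T$-equivariant vector bundle $\E_\zeta$ of rank two which fits into
an exact sequence
$$0\to\O(8)\to\E_\zeta\to\I\to0.$$
Its weights at the fixed points are independent of $\zeta$. They are listed
below, together with their difference $\pm\delta_p$.
$$
\begin{array}{c|c|c|c}
p&\text{weights of }\P^3&\text{weights of }\E_\zeta&\delta_p\\ \hline
p_a&(1,0),\ (0,1),\ (3,1)&(6,2),\ (0,8)&(6,-6)\\
p_b&(-1,0),\ (-1,1),\ (2,1)&(-2,2),\ (16,8)&(18,6)\\
p_x&(0,-1),\ (1,-1),\ (3,0)&(0,0),\ (6,18)&(6,18)\\
p_y&(-3,-1),\ (-2,-1),\ (-3,0)&(0,0),\ (30,18)&(30,18)
\end{array}
$$
Moreover, the bundle $E_\zeta:=\E_\zeta(-4)$ has $c_1=c_2=0$.
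\end{prop}

\begin{proof}
Since $a^{24}y^8\equiv b^{24}x^8$ modulo $P$, the expressions
$$\frac{P\wedge x^8}{a^{24}}\qquad\text{and}\qquad\frac{P\wedge y^8}{b^{24}}$$
agree on $\{ab\neq0\}$. They have degree $-8$, so they define a nowhere
vanishing section of $\Lambda^2(\I/\I^2)(-8)$. Theorem \ref{serre.thm} now gives
the extension, with $c_1(\E_\zeta)=8$ and $c_2(\E_\zeta)=16$. The last assertion
follows.

The section above is an eigenvector of $T$, and hence so is the class of the
extension. After twisting the linearization of $\O(8)$ by a character $\kappa$,
this class is invariant. As $T$ is linearly reductive, the extension is then
equivariant.

At a point of $Z_\zeta$, the fibre of $\E_\zeta$ maps isomorphically to the
fibre of $\I$. At $p_a$ the latter has basis $P/a^8$, $x^8/a^8$, and at $p_b$ it
has basis $P/b^8$, $y^8/b^8$. This gives the first two rows. The weights of
$\det\E_\zeta$ at the four fixed points are $\kappa+8w_a,\ldots,\kappa+8w_y$,
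and the first row shows that $\kappa=(6,10)$. At $p_x$ and $p_y$ the fibre of
$\I$ is a line of weight zero. This gives the last two rows.
\end{proof}

\subsection{The Atiyah--Rees invariant}
From now on we only use the two values
$$\zeta=i\qquad\text{and}\qquad\zeta=\omega:=e^{\pi i/4}.$$
The equations of $Z_\zeta$ are homogeneous in $x,y$. Therefore
$$\varphi_*\O_{Z_\zeta}=\F_0\oplus\F_1\oplus\cdots\oplus\F_8,$$
where $\F_j$ is generated by the monomials of degree $j$ in $x,y$. By
\eqref{basis.eq}, the bundles $\F_0=\O$ and $\F_8$ have rank one, and the others
have rank two.

\begin{lem}\label{pieces.lem}
With this notation, the following hold.
\begin{enumerate}[(i)]
\item If $1\leq j\leq7$ and $\zeta^j\neq1$, then
$\F_j\simeq\O(2j-3)^{\oplus2}$.
\item $\F_8\simeq\O(10)$.
\item If $\zeta=i$, then there is an exact sequence
$0\to\O(8)\to\F_4\to\O(2)\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
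Put $[j]=(\zeta^j-1)/(\zeta-1)$. For $j\geq1$ we have
\begin{equation}\label{rec.eq}
V^j\equiv[j]\,U^{j-1}V-\zeta[j-1]\,U^j\pmod P,
\end{equation}
as one checks by setting $V=U$ and $V=\zeta U$.

(i) Consider the rational sections $x^j/a^{3j-3}$ and $y^j/b^{3j-3}$ of
$\F_j(3-2j)$. On the chart $a=1$, the first is $x^j$. By \eqref{rec.eq}, the
second is
$$[j]\,x^{j-1}y-\zeta[j-1]\,b^3x^j.$$
Since $[j]\neq0$, they form a basis on this chart. The same holds on the other
chart, by the symmetry which exchanges $a$ with $b$, $x$ with $y$, and $\zeta$
with $\zeta^{-1}$.

(ii) On $Z_\zeta$ we have $U^8=0$. So \eqref{rec.eq} gives $UV^7=[7]\,U^7V$,
that is,
$$\frac{xy^7}{b^{18}}=[7]\,\frac{x^7y}{a^{18}}.$$
As $[7]\neq0$, this is a nowhere vanishing section of $\F_8(-10)$.

(iii) Here $V^4\equiv U^4$ modulo $P$. Hence $x^4/a^{12}=y^4/b^{12}$ is a nowhere
vanishing section of $\F_4(-8)$. In the quotient of $\F_4$ by the resulting
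subbundle we have $UV^3=[3]\,U^3V$, that is,
$$\frac{xy^3}{b^6}=[3]\,\frac{x^3y}{a^6}.$$
This is a nowhere vanishing section of degree $-2$. So the quotient is $\O(2)$.
\end{proof}

\begin{prop}\label{alpha.prop}
We have $\alpha(E_\omega)=1$ and $\alpha(E_i)=0$.
\end{prop}

\begin{proof}
The sequence $0\to\O(2)\to E_\zeta(-2)\to\I(-6)\to0$ yields
$$h^0(E_\zeta(-2))=10,\qquad
h^1(E_\zeta(-2))=h^1(\I(-6))=h^0(\O_{Z_\zeta}(-6)).$$
The last number is the sum of the $h^0(\P^1,\F_j(-6))$. By Lemma
\ref{pieces.lem}, these take the following values.
$$
\begin{array}{c|cccccc|c}
j&\leq3&4&5&6&7&8&\text{total}\\ \hline
\zeta=\omega&0&0&4&8&12&5&29\\
\zeta=i&0&3&4&8&12&5&32
\end{array}
$$
Thus $\alpha(E_\omega)\equiv39$ and $\alpha(E_i)\equiv42$ modulo $2$.
\end{proof}

\section{GKM fourfolds with the same moment graph}

Let $X_\zeta=\P(E_\zeta)=\P(\E_\zeta)$ be the bundle of lines. It is a smooth
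projective fourfold with an effective action of $T=\G^2$.

\begin{thm}\label{graph.thm}
The varieties $X_i$ and $X_\omega$ are GKM, and their moment graphs are
isomorphic. Moreover, their integral equivariant Chow rings are isomorphic as
algebras over $A^*_T(pt)$, by an isomorphism which preserves the equivariant
Chern classes of the tangent bundles.
\end{thm}

\begin{proof}
Since each $\delta_p$ is nonzero, there are exactly two fixed points over each
fixed point $p$ of $\P^3$. They are indexed by the two weights of $\E_\zeta$ at
$p$. The weights of $X_\zeta$ at these points are the three weights of $\P^3$ at
$p$, together with $\delta_p$ or $-\delta_p$. In each row of the table of
Proposition \ref{bundle.prop}, these four vectors are pairwise linearly
independent. So $X_\zeta$ is GKM, and its vertices and their weights do not
depend on $\zeta$.

Four of the edges are the fibres over the fixed points. Any other edge lies
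over a coordinate line $\ell$. Let $\chi$ be a label of $\ell$, and put
$H=(\ker\chi)^\circ$. This group fixes $\ell$ pointwise. It acts on
$\E_\zeta|_\ell$ with two distinct characters, because $\delta_p$ is not
proportional to $\chi$ when $p\in\ell$. The two eigenbundles define two sections
over $\ell$, and these are the edges over $\ell$. Thus two fixed points over
the two ends of $\ell$ are joined if and only if the corresponding weights of
$\E_\zeta$ agree on $H$. This condition does not depend on $\zeta$.

The ring $A^*_T(\P^3)=A^*_T(pt)[h]/\prod(h-w)$, where $w$ runs over
$w_a,w_b,w_x,w_y$, injects into the equivariant Chow ring of the fixed locus.
Hence $\E_i$ and $\E_\omega$ have the same equivariant Chern classes. The last
assertion now follows from the projective bundle formula and the relative Euler
sequence.
\end{proof}

The last argument applies equally to integral equivariant cohomology.

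\section{Rigidity in complexity one}

We now show that nothing of this kind happens in lower complexity. Until
Theorem \ref{rigid.thm}, we let $X$ be a GKM variety of dimension $n=\dim T+1$,
and $L$ an ample linearized line bundle on $X$. Our aim is to recover the
section ring of $L$ from the moment graph, up to the position of finitely many
points on a line.

\subsection{The section ring}
We begin by deriving the description of \cite{ah} and \cite{is} in the form we
need. Put $\tM=\Z\oplus M$. For $v=(m,u)\in\tM$, let $R_v$ be the part of weight
$u$ of $H^0(X,L^m)$, and set $R=\bigoplus_vR_v$. A linear form on $\tM_\R$ is
called {\em integral} if it takes integer values on $\tM$.

For a closed invariant subvariety $Z$, let $\sigma_Z\subset\tM_\R$ be the cone
generated by the $(1,\mu_p)$ with $p\in Z^T$. The cone $\sigma:=\sigma_X$ is also
generated by the $v$ with $R_v\neq0$. It has nonempty interior $\sigma^\circ$,
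since the action is effective. For a rational point $v\in\sigma^\circ$, let
$X^{ss}(v)$ be the set of points at which some element of some $R_{kv}$, $k>0$,
does not vanish. Recall that $Z$ meets $X^{ss}(v)$ if and only if
$v\in\sigma_Z$.

The open cell of $X$ is an $n$-dimensional $T$-module whose weights generate
$M$. So the field $\C(X)^T$ is generated by one primitive Laurent monomial in
the coordinates of the cell. This defines a rational map
$\pi:X\dashrightarrow\P^1$. We say that an invariant prime divisor $D$
{\em lies over} $c\in\P^1$ if the restriction of $\ord_D$ to $\C(\P^1)$ is
$m_D\ord_c$, with $m_D>0$. Since $X$ is complete, at least one divisor lies over
each point. Call $c$ {\em ordinary} if there is exactly one such $D$, and
$m_D=1$. The fibres of a primitive monomial on $\G^n$ are reduced and
irreducible. Hence all but finitely many points are ordinary.

For each $v=(m,u)$, choose a nonzero rational section $e^v$ of $L^m$ of weight
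$u$, in such a way that $e^{v+v'}=e^ve^{v'}$. Put
$$\lambda_D(v)=\ord_D(e^v),\qquad
\Psi_c=\min_{D\text{ over }c}\frac{\lambda_D}{m_D},\qquad
\Psi(v)=\sum_{c\in\P^1}\Psi_c(v)\cdot c.$$
The functions $\Psi_c$ are concave and piecewise linear, and almost all of them
are zero. If an invariant prime divisor $D$ lies over no point, then $\ord_D$ is
trivial on $\C(\P^1)$, and so $\lambda_D\geq0$ on $\sigma$. It follows that
\begin{equation}\label{ring.eq}
R_v=H^0\bigl(\P^1,\O(\lfloor\Psi(v)\rfloor)\bigr)\,e^v
\qquad(v\in\sigma\cap\tM).
\end{equation}

The function $\deg\Psi$ is concave and nonnegative on $\sigma$. It is not
identically zero, for otherwise every $R_v$ would have dimension at most one,
and $\C(X)^T=\C$. So it is positive on $\sigma^\circ$. By \eqref{ring.eq}, for
every rational $v\in\sigma^\circ$ the good quotient of $X^{ss}(v)$ is
$$\pi:X^{ss}(v)\to\P^1.$$
We denote by $O(v,c)$ the unique closed orbit in the fibre over $c$. It is
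contained in every nonempty closed invariant subset of that fibre.

\begin{lem}\label{local.lem}
Let $v\in\sigma^\circ$ be rational, let $z\in O(v,c)$, and let $H$ be the
stabilizer of $z$. Let $\eta_1,\ldots,\eta_s$ be the characters of $H$ in the
conormal space to the orbit at $z$, and let $\mu_z$ be its character in $L_z$.
\begin{enumerate}[(i)]
\item The map $\Z^s\to\widehat H$ defined by the $\eta_j$ is surjective. Its
kernel is generated by a nonzero vector $\xi$ with nonnegative entries.
\item Let $\rho:\tM\to\Z^s$ be a homomorphism with
$\sum_j\rho_j(m,u)\eta_j=u|_H-m\mu_z$. In a neighborhood of $v$, the function
$\Psi_c$ differs from
$$\min_{\xi_j>0}\ \rho_j/\xi_j$$
by an integral linear form. In particular, if $H$ is trivial, then $\Psi_c$ is
an integral linear form near $v$.
\item If $c$ is ordinary, then $H$ is trivial.
\end{enumerate}
\end{lem}

\begin{proof}
The group $H$ acts faithfully on $T_zX$, and trivially on the orbit. So the
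$\eta_j$ generate $\widehat H$. Since $s=n-\dim T/H=\dim H+1$, the kernel has
rank one. Let $\xi$ be a generator.

The orbit is closed in an invariant affine neighborhood of $z$. On this
neighborhood, choose eigenfunctions $z_1,\ldots,z_s$ of $T$ which vanish on the
orbit, and whose differentials form a basis of the conormal space, with
characters $\eta_j$. Choose also an eigensection of $L$ which is nonzero at $z$.
Every character of $T/H$ is the weight of a function on the orbit, and hence of
an eigenfunction which is a unit at $z$. Let $D_j$ be the prime divisor defined
by $z_j$ near $z$.

Some multiple of $z^\xi=\prod z_j^{\xi_j}$ by a unit at $z$ is $T$-invariant. So,
up to a unit, $z^\xi=\tau^k$, where $\tau$ is a local parameter of $\P^1$ at $c$
and $k\in\Z$. Changing the sign of $\xi$, we may assume that $k>0$. The local
ring at $z$ is factorial. Therefore $\xi/k$ has nonnegative integer entries, and
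$\tau$ is a unit times $z^{\xi/k}$. Since $\tau$ is $H$-invariant, $\xi/k$ lies in
the kernel, and so $k=1$. This proves (i). It also shows that the divisors over
$c$ which contain $z$ are the $D_j$ with $\xi_j>0$, and that $m_{D_j}=\xi_j$. The
other $D_j$ lie over no point.

Let $v'=(m,u)\in\tM$. There is a rational section of $L^m$ of weight $u$ which
equals $z^{\rho(v')}$ times a local generator at $z$. Then $e^{v'}$ is this
section multiplied by some $f\in\C(\P^1)$. Hence
\begin{equation}\label{order.eq}
\lambda_{D_j}(v')=\rho_j(v')+\xi_j\ord_c(f)\qquad(1\leq j\leq s).
\end{equation}
So $\lambda_{D_j}/\xi_j-\rho_j/\xi_j$ is an integral linear form, the same for
all $j$ with $\xi_j>0$.

Near $v$, only the divisors $D$ with $\lambda_D(v)/m_D=\Psi_c(v)$ contribute to
$\Psi_c$. Let $D$ be one of them. For sufficiently divisible $k$, the divisor
$\Psi(kv)$ is integral and has no base points. So some element of $R_{kv}$ does
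not vanish along $D$. Thus $D$ meets $X^{ss}(v)$, and therefore contains $z$.
This proves (ii).

Finally, let $c$ be ordinary. After renumbering, $\xi=(1,0,\ldots,0)$. Suppose
that $s\geq2$. By \eqref{order.eq}, every nonzero element of $R_{v'}$ vanishes to
order $\rho_2(v')$ along $D_2$. Hence $\rho_2\geq0$ on $\sigma$, and
$\rho_2(v)=0$ because $z\in X^{ss}(v)$. But $\rho_2\neq0$, since $\tM$ maps onto
$\widehat H=\Z^s/\Z\xi$. This contradicts $v\in\sigma^\circ$. So $s=1$ and $H$ is
trivial.
\end{proof}

\subsection{Clusters of isotropy subvarieties}
Let $\mathcal Z$ be the finite set of isotropy subvarieties $Z\neq X$ such that
$\sigma_Z$ meets $\sigma^\circ$.

\begin{dfn}
A {\em cluster} is a class of the equivalence relation on $\mathcal Z$ generated
by inclusion. The {\em support} of a cluster $K$ is the closed subset
$$B_K=\sigma^\circ\cap\bigcup_{Z\in K}\sigma_Z$$
of $\sigma^\circ$.
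\end{dfn}

By Lemma \ref{isotropy.lem}, the clusters and their supports are determined by
$\Gamma(X)$ and the weights $\mu_p$.

\begin{lem}\label{cluster.lem}
One can attach to each cluster $K$ a point $c(K)\in\P^1$ so that the following
hold.
\begin{enumerate}[(i)]
\item Distinct clusters attached to the same point have disjoint supports.
\item Let $v\in\sigma^\circ$ be a rational point which lies in no $B_K$ with
$c(K)=c$. Then $\Psi_c$ is an integral linear form near $v$.
\item Let $v\in B_K$ be rational. Then the germ of $\Psi_{c(K)}$ at $v$, modulo
integral linear forms, depends only on $\Gamma(X)$, the $\mu_p$, $K$ and $v$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z\in\mathcal Z$, and choose a rational $v\in\sigma_Z\cap\sigma^\circ$. If
$Z\cap X^{ss}(v)$ meets the fibre over $c$, then it contains $O(v,c)$. As $H_Z$
is nontrivial, $c$ is not ordinary, by Lemma \ref{local.lem} (iii). So the
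irreducible set $Z\cap X^{ss}(v)$ is mapped to a single point $c(Z)$. This point
is the value of $\pi$ at a general point of $Z$, and hence does not depend on
$v$. If $Z\subset Z'$ in $\mathcal Z$, then using the same $v$ for both gives
$c(Z)=c(Z')$. This defines $c(K)$.

Now fix $c$ and a rational $v\in\sigma^\circ$, and let $H$ be the stabilizer of
$O(v,c)$. Consider the set
$$\mathcal Z(v,c)=\{Z\in\mathcal Z\mid v\in\sigma_Z,\ c(Z)=c\}.$$
Each member $Z$ contains $O(v,c)$, so that $H_Z\subset H$. Thus the set is empty
if $H$ is trivial. If $H$ is nontrivial, let $Z_0$ be the component of $X^H$
containing $O(v,c)$. Then $Z_0\in\mathcal Z(v,c)$ and $H_{Z_0}=H$. Moreover,
$Z_0$ is contained in every other member.

This proves (i), because two supports which meet have a rational point in
common. Assertion (ii) follows from Lemma \ref{local.lem} (ii).

In (iii), take $c=c(K)$. Then $Z_0$ is the smallest member of $K$ whose cone
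contains $v$. So $Z_0$ and $H=H_{Z_0}$ are determined by the given data. The
$H$-modules $T^*_zX$ and $L_z$ are constant along $Z_0$, and so can be read off
at any vertex of $Z_0$. The $\eta_j$ are obtained from $T^*_zX$ by removing
$\dim T/H$ trivial characters. We conclude by Lemma \ref{local.lem} (ii).
\end{proof}

\begin{thm}\label{rigid.thm}
Let $X$ and $X'$ be GKM varieties of complexity at most one, with isomorphic
moment graphs. Then they are fibres of a smooth projective family of
$T$-varieties over a smooth connected base. In particular, they are
diffeomorphic, equivariantly for the maximal compact subgroup of $T$.
\end{thm}

\begin{proof}
In complexity zero both varieties are toric. The weights at the fixed points
determine the maximal cones of the fan, and so $X\simeq X'$.

Assume that the complexity is one, and choose $L$ and $L'$ as in Lemma
\ref{ample.lem}. Then $X$ and $X'$ have the same cone $\sigma$, the same clusters
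and the same supports. Write $\Psi'_c$ and $c'(K)$ for the data of $X'$. Choose a
rational fan with support $\sigma$ such that all $\Psi_c$ and $\Psi'_c$ are linear
on its cones, and all $\sigma_Z$, for $Z\in\mathcal Z$, are unions of cones. The
relative interior of each cone contains rational points. So the comparisons of
germs given by Lemma \ref{cluster.lem} hold at all points of $\sigma^\circ$.

\smallskip

We first decompose the functions $\Psi_c$. For each cluster $K$, there is a
continuous function $\Phi_K$ on $\sigma^\circ$ whose germs, modulo integral
linear forms, are those of $\Psi_{c(K)}$ on $B_K$, and zero elsewhere. Indeed, by
parts (i) and (ii) of Lemma \ref{cluster.lem}, these germs form a section of the
sheaf of continuous functions modulo the constant sheaf of integral linear
forms. This section lifts to a function, because $\sigma^\circ$ is convex. The
function $\Phi_K$ is locally concave, hence concave. On the interior of each
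maximal cone of the fan it is a rational linear form. So it is the minimum of
these forms, and we extend it to $\sigma$ accordingly. By construction,
$$\Psi_c=\nu_c+\sum_{c(K)=c}\Phi_K$$
on $\sigma$, where the $\nu_c$ are integral linear forms, almost all zero.

The interior of a maximal cone meets at most one of the supports $B_K$ with
$c(K)=c$. Hence, for $v\in\sigma\cap\tM$, at most one of the corresponding values
$\Phi_K(v)$ fails to be an integer. It follows that
\begin{equation}\label{floor.eq}
\lfloor\Psi(v)\rfloor=\sum_c\nu_c(v)\cdot c+
\sum_K\lfloor\Phi_K(v)\rfloor\cdot c(K).
\end{equation}

By Lemma \ref{cluster.lem} (iii), the same functions $\Phi_K$ serve for $X'$. So
\eqref{floor.eq} holds for $X'$, with the points $c'(K)$ and some integral forms
$\nu'_c$. We claim that $\nu:=\sum_c\nu_c$ equals $\sum_c\nu'_c$. By the
Atiyah--Bott fixed point formula and Serre vanishing, the $T$-modules
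$H^0(X,L^m)$ and $H^0(X',L'^m)$ have the same character for large $m$. On the
other hand, for rational $v\in\sigma^\circ$ and sufficiently divisible $k$, we
have $\dim R_{kv}=k\deg\Psi(v)+1$. Thus $\deg\Psi=\deg\Psi'$, which proves the
claim.

\smallskip

Choose a coordinate $t$ on $\P^1$ for which no $c(K)$ is at infinity, and
replace $e^v$ by $e^v\prod_{c\neq\infty}(t-c)^{-\nu_c(v)}$. The first sum in
\eqref{floor.eq} becomes $\nu(v)\cdot\infty$. Do the same for $X'$. The two
section rings now differ only in the position of the points attached to the
clusters, and we let these points move.

Let $A=\C[c_K]$ be the polynomial ring with one variable for each cluster. For
$v\in\sigma\cap\tM$, put $d(v)=\nu(v)+\sum_K\lfloor\Phi_K(v)\rfloor$ and
$$\mathcal R_v=\Bigl\{\,g\prod_K(t-c_K)^{-\lfloor\Phi_K(v)\rfloor}\,e^v
\ \Bigm|\ g\in A[t],\ \deg_tg\leq d(v)\Bigr\}.$$
This is a free $A$-module of finite rank. The direct sum $\mathcal R$ of the
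$\mathcal R_v$ is spanned over $A$ by the elements
$t^{k_0}\prod_K(t-c_K)^{k_K}e^v$ with
$$v\in\sigma,\qquad k_0\geq0,\qquad k_K\geq-\Phi_K(v),\qquad
k_0+\sum_Kk_K\leq\nu(v).$$
Since the $\Phi_K$ are concave, these conditions describe the lattice points of
a rational polyhedral cone. By Gordan's lemma, $\mathcal R$ is a finitely
generated $A$-algebra.

Grade $\mathcal R$ by the first coordinate of $v$. Then
$\Proj\mathcal R\to\mathrm{Spec}\,A$ is flat and projective, and $T$ acts on its
fibres. By \eqref{ring.eq} and \eqref{floor.eq}, the fibre at $(c(K))$ is $X$, and
the fibre at $(c'(K))$ is $X'$. The points with smooth fibre form a Zariski open
subset of the affine space $\mathrm{Spec}\,A$, and such a subset is connected.
Restricting to it gives the required family. The last assertion follows from
the equivariant form of Ehresmann's theorem.
\end{proof}

\section{Consequences for topology: homotopy types}

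We return to the fourfolds of Section 4. The computation of $\pi_6$ below is due
to Kuroki and Suh \cite{ks}. We include it for completeness.

\begin{prop}\label{pi6.prop}
The variety $X_i$ is diffeomorphic to $\P^3\times\P^1$. Moreover,
$$\pi_6(X_i)\simeq\Z/12\qquad\text{and}\qquad\pi_6(X_\omega)\simeq\Z/6.$$
\end{prop}

\begin{proof}
Let $\eta$ denote the suspensions of the Hopf map. Recall from \cite{to} that
$\pi_5(S^3)\simeq\Z/2$ is generated by $\eta^2$, and that $\eta^3$ is the element
of order two in $\pi_6(S^3)\simeq\Z/12$.

Since $c_1(E_\zeta)=0$, the structure group of $E_\zeta$ reduces to $SU(2)=S^3$.
Since $c_2(E_\zeta)=0$, this $SU(2)$-bundle is trivial on $\P^2$. So it is the
pullback of a bundle on $\P^3/\P^2=S^6$, with clutching class
$\gamma_\zeta\in\pi_5(S^3)$. The trivial bundle has $\alpha=0$. By Theorem
\ref{ar.thm} and Proposition \ref{alpha.prop}, we get $\gamma_\omega\neq0$ and
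$\gamma_i\neq\gamma_\omega$. Hence $\gamma_\omega=\eta^2$ and $\gamma_i=0$. In
particular, $E_i$ is trivial as a smooth bundle, which proves the first
assertion.

We have $\pi_6(\P^3)=0$, and $\pi_7(\P^3)$ is generated by the projection
$S^7\to\P^3$. So $\pi_6(X_\zeta)$ is the cokernel of the boundary map
$$\partial:\pi_7(\P^3)\to\pi_6(\P^1).$$
The orbit map $SU(2)\to\P^1$ identifies $\pi_6(\P^1)$ with $\pi_6(S^3)$. Under
this identification, $\partial$ sends the generator to the clutching class of
the pullback of $E_\zeta$ to $S^7$.

The composite $S^7\to\P^3\to S^6$ is the attaching map of the top cell of
$\P^4/\P^2$. It equals $\eta$, because $Sq^2(h^3)=h^4$ for the generator $h$ of
$H^2(\P^4;\Z/2)$. So the image of $\partial$ is generated by
$\gamma_\zeta\circ\eta$. This is zero for $\zeta=i$, and it is $\eta^3$ for
$\zeta=\omega$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main.thm}
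Let $2\leq r\leq n$, and let $T$ be a torus of dimension $r$. The following
conditions on GKM $T$-varieties of dimension $n$ are equivalent.
\begin{enumerate}[(a)]
\item Any two with isomorphic moment graphs are equivariantly deformation
equivalent.
\item Any two with isomorphic moment graphs are homotopy equivalent.
\item $n-r\leq1$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (a) implies (b), and (c) implies (a) by Theorem \ref{rigid.thm}.
Suppose that $n-r\geq2$, so that $n\geq4$. The varieties
$$Y_\zeta=X_\zeta\times(\P^1)^{n-4}\qquad(\zeta=i,\omega)$$
are GKM under $T'=\G^2\times\G^{n-4}$. By Theorem \ref{graph.thm}, their moment
graphs are isomorphic. By Proposition \ref{pi6.prop}, their sixth homotopy groups
have different orders.

Choose a subtorus $T\subset T'$ of dimension $r$ on which the weights at each
fixed point remain pairwise linearly independent. This is possible because, for
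$r\geq2$, the condition defines a nonempty Zariski open subset of a Grassmannian
over $\Q$. Every component of $Y_\zeta^T$ contains a $T'$-fixed point, at which
its tangent space is zero. So $T$ and $T'$ have the same fixed points, and
$Y_\zeta$ is GKM under $T$. The $n$ edges at each vertex are then the same for
both tori, and their labels are restricted from $T'$ to $T$. Hence (b) fails.
\end{proof}

\begin{cor}
For every $k\geq1$, there are $k+1$ GKM varieties of dimension $4k$ with
isomorphic moment graphs, no two of which are homotopy equivalent.
\end{cor}

\begin{proof}
Let $\G^{2k}$ act on $X_\omega^{\,j}\times X_i^{\,k-j}$, for $0\leq j\leq k$. The
sixth homotopy group of this product has order $6^j12^{k-j}$.
\end{proof}

For a suitable one-parameter subgroup, $X_\omega$ cannot be told apart from a
product by its fixed point data.

\begin{cor}\label{circle.cor}
Let $\G$ act on $\P^3\times\P^1$ with weights $(-1,0,1,2)$ and $(0,12)$ on the
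homogeneous coordinates. There is a $\G$-action on $X_\omega$ with isolated fixed
points, which has the same weights at the fixed points, the same integral
equivariant Chow ring, and the same equivariant Chern classes. However,
$X_\omega$ is not homotopy equivalent to $\P^3\times\P^1$.
\end{cor}

\begin{proof}
Restrict to the subgroup on which the character $(u_1,u_2)$ has weight
$u_1-u_2$. The coordinates $x,a,b,y$ get the weights $-1,0,1,2$. By the table of
Proposition \ref{bundle.prop}, the bundle $E_\omega=\E_\omega(-4)$ has weights
$4$ and $-8$ at all four fixed points. These are the weights of a trivial bundle
twisted by two characters. So the last paragraph of the proof of Theorem
\ref{graph.thm} applies to these two bundles. The final assertion follows from
Proposition \ref{pi6.prop}.
\end{proof}

\begin{rem}
The examples of \cite{gkz} can be taken with connected stabilizers. Ours have
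disconnected stabilizers, since every $\delta_p$ is divisible by $6$. We do not
know whether the moment graph determines the homotopy type of a projective GKM
variety with connected stabilizers, or of a Fano GKM variety. By Theorem
\ref{rigid.thm}, a counterexample to either statement must have complexity at
least two.
\end{rem}

\end{document}
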